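\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}

\def\td{tree-decom\-po\-si\-tion}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ctw}{ctw}
\DeclareMathOperator{\cbn}{cbn}
\DeclareMathOperator{\wctw}{wctw}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\sub}{\subseteq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Problem}

\title{Bounding connected tree-width almost optimally\\ for every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hamann and Wei{\ss}auer proved that a graph of tree-width~$k$ whose cycle space is generated by cycles of length at most~$\ell$ has connected tree-width at most $k(\ell-2)$. For a given graph, this can be about the square of the true value. We replace it by a bound that is tight up to a subpolynomial factor for every graph: if $b$ is the largest connected order of a bramble, so that $b\le k\ell/2+1$, then the connected tree-width is~$b^{1+o(1)}$. The best previous bound was quadratic in~$b$. We also construct graphs whose connected tree-width is $\Omega(b\log b/\log\log b)$. Hence there is no linear bound, which answers a question of Hamann and Wei{\ss}auer.
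\end{abstract}

\section{Introduction}\label{intro}

A \td\ is \emph{connected} if each of its parts induces a connected subgraph, and the \emph{connected tree-width} $\ctw(G)$ of a graph~$G$ is the least width of such a decomposition. One may try to make a given \td\ connected by adding a few paths to every part. The parts cannot be treated independently, however. A vertex added to one part must also be added to all parts on the way to its original position, and so the choices made at many different nodes may pile up in a single part.

Diestel and M\"uller~\cite{DM} proved that $\ctw(G)$ is nevertheless bounded in terms of the tree-width $\tw(G)$ and the length of a longest geodesic cycle. Let $\ell(G)$ be the least~$\ell$ for which the cycle space of~$G$ is generated by cycles of length at most~$\ell$. Hamann and Wei{\ss}auer obtained the following bound.

\begin{theorem}[\cite{HW}]\label{HWthm}
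If $G$ is not a forest, then $\ctw(G)\le\tw(G)(\ell(G)-2)$.
\end{theorem}

As a function of these two parameters, this has the right order of magnitude. For an individual graph it can be far too large: if a complete graph and a cycle, both of order~$n$, share one vertex, then the connected tree-width is $n-1$ and the bound is $(n-1)(n-2)$.

There is a finer parameter that accounts for both obstructions. A \emph{bramble} is a set of connected vertex sets any two of which have a connected union. Its \emph{connected order} is the least size of a connected set meeting all its elements, and the \emph{connected bramble number} $\cbn(G)$ is the largest connected order of a bramble in~$G$. Every graph satisfies $\cbn(G)-1\le\ctw(G)$, and if $G$ is not a forest, then by \cite{DM,HW,ST}
\[
\max\{\tw(G),\lceil\ell(G)/2\rceil\}\ \le\ \cbn(G)-1\ \le\ \tw(G)\lfloor\ell(G)/2\rfloor .
\]
Thus Theorem~\ref{HWthm} gives $\ctw(G)=O(\cbn(G)^2)$, as noted in~\cite{HW}. To our knowledge this has not been improved; the same quadratic loss appears in the recent approximation algorithm of Chakraborty et al.~\cite{CDFMOT}. Our main result says that, up to a subpolynomial factor, the product in Theorem~\ref{HWthm} can be replaced by $\cbn(G)$ itself.

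\begin{theorem}\label{main}
There is a constant~$C$ such that, for all $b\ge4$, every graph~$G$ with $\cbn(G)\le b$ satisfies
\[
\ctw(G)\le b\cdot2^{C\sqrt{\log b\,\log\log b}} .
\]
\end{theorem}

So $\ctw(G)=\cbn(G)^{1+o(1)}$. This bound never exceeds that of Theorem~\ref{HWthm} by more than a subpolynomial factor, and it gains a polynomial factor on all graphs on which that is possible.

Call a \td\ \emph{$K$-connectable} if each of its parts lies in a connected set of at most~$K$ vertices. The \emph{weak connected tree-width} $\wctw(G)$, introduced in~\cite{HW}, is the least~$k$ such that $G$ has a $(k+1)$-connectable \td. It lies between $\cbn(G)-1$ and $\ctw(G)$. Most of our work goes into the following statement.

\begin{theorem}\label{extension}
For $K\ge4$, every $K$-connectable \td\ of a connected graph can be made connected by enlarging its parts to sets of at most $K\cdot2^{O(\sqrt{\log K\log\log K})}$ vertices.
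\end{theorem}

We prove Theorem~\ref{extension} in Sections~\ref{defs}--\ref{bound}. In Section~\ref{brambles} we show that $\wctw(G)<3\cbn(G)$ and deduce Theorem~\ref{main}.

Diestel and M\"uller conjectured that $\ctw(G)=\cbn(G)-1$. Hamann and Wei{\ss}auer disproved this with graphs for which $\ctw(G)/\wctw(G)\ge6/5-o(1)$, and asked whether this ratio is bounded \cite[Problem~2]{HW}. In Section~\ref{duality} we show that it is not. In particular, the subpolynomial factor in Theorem~\ref{main} cannot be replaced by a constant.

\begin{theorem}\label{lower}
There is an $\varepsilon>0$ such that for every sufficiently large~$b$ some graph~$G$ satisfies $\cbn(G)\le\wctw(G)+1\le b$ and $\ctw(G)\ge\varepsilon\,b\log b/\log\log b$.
\end{theorem}

\section{Definitions and notation}\label{defs}

Graphs are finite and logarithms are binary. We write $B(x,r)$ for the set of vertices at distance at most~$r$ from~$x$ in~$G$, and often identify a path with its vertex set. Each of $\ctw$, $\wctw$ and $\cbn$ is the maximum of its values on the components, so \emph{we assume that $G$ is connected}. We may then also assume that no part of a \td\ is empty.

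Let $(T,\V)$, with $\V=(V_t)_{t\in T}$, be a \td\ of~$G$. For $X\sub V(G)$ let $T[X]$ be the subgraph of~$T$ induced by the nodes~$t$ with $V_t\cap X\ne\emptyset$. If $X$ is connected, this is a subtree. An \emph{extension} of $(T,\V)$ is a \td\ $(T,\W)$ of~$G$ with $V_t\sub W_t$ for all~$t$. It is \emph{anchored} if, for all~$t$, every component of $G[W_t]$ meets~$V_t$. Since the union of two intersecting subtrees is a subtree, we have two ways of building extensions.

\begin{lemma}\label{add}
The partwise union of two extensions of $(T,\V)$ is an extension of $(T,\V)$. If $S$ is a subtree of~$T$ and $Z\sub V_u$ for some $u\in S$, then adding $Z$ to all $V_t$ with $t\in S$ yields an extension of $(T,\V)$.\qed
\end{lemma}

For real $K\ge1$ let $f(K)$ be the least number such that every $K$-connectable \td\ of a connected graph has a connected extension with parts of size at most $f(K)$. The function~$f$ is non-decreasing. By \cite[Lemmas 2.2 and~2.3]{DM}, one can choose a shortest path between any two vertices of~$G$ so that adding to each part the paths between its vertices gives a connected extension. This implies a first bound.

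\begin{lemma}\label{cubic}
$f(K)\le K^3$.\qed
\end{lemma}

Suppose now that $T$ is rooted. We write $u\le t$ if $u$ lies on the path from the root to~$t$, and $t^-$ for the parent of~$t$. If $t$ is the root, all sets indexed by~$t^-$ are taken to be empty. Let $G_t$ be the subgraph of~$G$ induced by $\bigcup_{t'\ge t}V_{t'}$. All neighbours of $V(G_t)\setminus V_t$ lie in~$G_t$, and $V_u\cap V(G_t)\sub V_t$ whenever $u\le t$. Finally, $\tau(v)$ denotes the least node~$t$ with $v\in V_t$.

\section{Adding shortcuts}\label{shortcuts}

Our first step is to enlarge every part $V_t$ so that it approximates all short distances in~$G_t$ between its vertices. We proceed greedily, as in the construction of spanners in~\cite{ADDJS}. The analysis uses exponentially decaying weights, in the spirit of~\cite{HRG}.

\begin{lemma}\label{shortcut}
Let $(T,\V)$ be a rooted \td\ of~$G$ with parts of size at most~$K$, let $m\ge1$, and put $s:=2^{10}\lceil\log(16Km)\rceil^3$. There is an anchored extension $(T,\F)$ such that, for every $t\in T$, we have $|F_t|\le8Km$ and any two vertices of~$V_t$ at distance $j\le m$ in~$G_t$ have distance at most $sj$ in $G[F_t]$.
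\end{lemma}

\begin{proof}
We define the sets $F_t$ starting at the root. At a node~$t$, begin with $F:=V_t\cup(F_{t^-}\cap V(G_t))$. A \emph{shortcut} is a path in~$G_t$, of some length~$j$ with $2\le j\le m$, that meets~$F$ precisely in its ends and whose ends have distance greater than~$sj$ (possibly infinite) in $G[F]$. While there is a shortcut, add it to~$F$. Let $F_t$ be the final set. The assertion about distances follows by splitting a shortest path of~$G_t$ at its vertices in~$F_t$.

If $v\in F_t\setminus F_{t^-}$, then $v\in V(G_t)\setminus V_{t^-}$. Hence $t\le\tau(v)$, and $v\in F_u$ for all~$u$ with $t\le u\le\tau(v)$. So every component of $\{t: v\in F_t\}$ contains $\tau(v)$, and $(T,\F)$ is a \td. A path from $V(G_t)$ to~$V_u$, where $u\le t$, stays in~$G_t$ until it meets~$V_t$. By induction, every component of $G[F]$ therefore meets~$V_t$ throughout the construction at~$t$. In particular, $(T,\F)$ is anchored.

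It remains to bound $|F_t|$ for a fixed~$t$. Put $n:=16Km$ and $\lambda:=\lceil\log n\rceil\ge4$. We follow the set $Z:=F\cap V(G_t)$ through the construction at all the nodes $u\le t$. It only grows, it ends as~$F_t$, and every component of $G[Z]$ meets~$V_t$. Passing from one node to the next adds only vertices of~$V_t$. At most~$K$ shortcuts have an inner vertex in~$V_t$. Any other shortcut that changes~$Z$ lies in~$G_t$ and has its ends in~$Z$. Fewer than~$K$ of these join distinct components of $G[Z]$; we call the remaining ones \emph{regular}. Thus all steps other than regular shortcuts together add at most $K+2Km\le3n/16$ vertices to~$Z$.

Suppose that $|F_t|>n/2$, and stop as soon as $|Z|>n/2$. Then still $|Z|\le n$. Fix a power of two~$\mu$ with $2\le\mu<2m$ and put $\kappa:=128\lambda^2\mu$. With $d$ denoting the current distance in $G[Z]$, let
\[
w(x):=\sum_{y\in Z}2^{-d(x,y)/\kappa}\qquad\text{and}\qquad\Phi:=\sum_{x\in Z}\log w(x).
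\]
We have $1\le w(x)\le n$ for $x\in Z$. So $0\le\Phi\le n\lambda$, and $\Phi$ never decreases.

Consider a regular shortcut whose length lies in $(\mu/2,\mu]$. Let $a,b$ be its ends, named so that $w(a)\le w(b)$ just before it is added. At that moment $d(a,b)$ is finite and greater than $s\mu/2=4\lambda\kappa\ge(2\lambda+6)\kappa$. Hence at least~$\kappa$ vertices~$x$ satisfy $d(x,a)\le\kappa$, and each of them has $w(x)\le2w(a)\le2w(b)$. The vertices~$y$ with $d(b,y)\le(\lambda+1)\kappa$ contribute at least $w(b)-1/2\ge w(b)/2$ to $w(b)$. For such $x$ and~$y$ we have
\[
d(x,y)\ge d(a,b)-\kappa-d(b,y)\ge d(b,y)+3\kappa ,
\]
and the shortcut brings this distance down to at most $d(b,y)+2\kappa$. So $w(x)$ grows by at least $w(b)/16\ge w(x)/32$, and $\Phi$ grows by at least $\kappa/32=4\lambda^2\mu$.

There are thus at most $n/(4\lambda\mu)$ such shortcuts, and they add at most $n/(4\lambda)$ vertices. As $\mu$ takes at most~$\lambda$ values, we obtain $|Z|\le3n/16+n/4<n/2$, a contradiction.
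\end{proof}

\section{The construction}\label{construction}

We now join every vertex to a nearby \emph{centre}, in such a way that the vertices of a ball use few centres and that the joining paths fit into the \td. In Section~\ref{bound} this will allow us to pass to a graph on the centres in which the parts are much cheaper to connect.

\begin{proposition}\label{centres}
There is a constant $C_0\ge1$ with the following property. Let $K\ge2$, let $r$ be an integer with $1\le r\le K$, and let $\beta\ge C_0\log^8K$. For every \td\ $(T,\V)$ of~$G$ with parts of size at most~$K$ there are an anchored extension $(T,\U)$ and a map $c\colon V(G)\to V(G)$ such that
\begin{enumerate}[\rm(i)]
\item $|U_t|\le\beta r^2K$ for every $t\in T$;
\item for every vertex~$x$ there is a connected set $P_x$ of size at most $\beta r$ that contains $x$ and $c(x)$ and satisfies $P_x\sub U_t$ whenever $x\in V_t$;
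\item $c$ takes at most $\beta$ values on every ball $B(y,2r)$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. It borrows several standard devices: minima of balls in a linear order, as in the neighbourhood covers of~\cite{GKS}; sparse sets of markers, as in the sliding-window histograms of~\cite{DGIM}; dyadic blocks~\cite{BS}; and ball carving~\cite{AP,LS}.

Root $T$ arbitrarily and put
\[
J:=4\lceil\log K\rceil+10,\qquad p:=8r,\qquad R:=2Jp .
\]
Then $K(R+1)\le17JK^2\le2^J$. Let $s$ and $(T,\F)$ be given by Lemma~\ref{shortcut} for $m=3R$, and put $\Delta:=(3s+2)R$.

Fix a linear order~$\prec$ on $V(G)$ along which the distance of $\tau(v)$ from the root does not decrease. Intervals of vertices refer to this order. If $X$ is connected and $a$ is its minimum, then $\tau(a)$ is the least node of $T[X]$, and so $X\sub V(G_{\tau(a)})$. Let $o(x,i)$ be the minimum of $B(x,i)$, and define
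\[
X_a:=\{x: a=o(x,i)\text{ for some }0\le i\le R\},\qquad\Sigma_t:=\{a: X_a\cap V_t\ne\emptyset\}.
\]
Note that $|\Sigma_t|\le K(R+1)\le2^J$.

For every vertex~$a$ fix a breadth-first search tree of~$G$ rooted at~$a$, and let $L(x,a)$ be its path from~$x$ to~$a$. If $a=o(x,i)$ and $y\in L(x,a)$ has distance~$d$ from~$x$, then $a\in B(y,i-d)\sub B(x,i)$, so $a=o(y,i-d)$. Hence $L(x,a)\sub X_a$ for all $x\in X_a$. In particular, $X_a$ is connected with minimum~$a$, and
\begin{equation}\label{life}
\text{the nodes $t$ with $a\in\Sigma_t$ form a subtree with least node $\tau(a)$.}
\end{equation}
Let $A_t$ be the union of $F_t$ and all the paths $L(x,a)$ with $x\in V_t\cap X_a$. Then $\Sigma_t\sub A_t$.

\begin{lemma}\label{close}
$(T,\A)$ is an anchored extension of $(T,\V)$. If $a,b\in\Sigma_t$ and there are $v\in X_a$ and $w\in X_b$ at distance at most~$p$ in~$G_t$, then $a$ and~$b$ have distance at most~$\Delta$ in $G[A_t]$.
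\end{lemma}

\begin{proof}
For a fixed vertex~$y$, consider the set of all~$x$ such that $x\in X_a$ and $y\in L(x,a)$ for some~$a$. It contains~$y$, and along with~$x$ it contains the $x$--$y$ segment of $L(x,a)$, so it is connected. The paths $L(x,a)$ alone therefore define an extension, which is clearly anchored. The first assertion follows from Lemma~\ref{add}.

For the second, $L(v,a)$ meets~$V_t$, because $v\in V(G_t)$ and $\tau(a)\le t$. Let $x$ be its first vertex in~$V_t$. Its segment from~$v$ to~$x$ lies in~$G_t$, and the remainder is $L(x,a)\sub A_t$. Define $x'$ on $L(w,b)$ likewise. Then $x$ and~$x'$ have distance at most $2R+p\le3R$ in~$G_t$, and hence at most $3sR$ in $G[F_t]$.
\end{proof}

Next we choose sets $E^j_t$ of \emph{markers}, for $0\le j\le J$ and $t\in T$. Starting at the root, let $E^j_t$ be a minimal subset of $E^j_{t^-}\cup(\Sigma_t\setminus\Sigma_{t^-})$ that meets every interval containing at least $2^j$ elements of~$\Sigma_t$. This is possible, since such an interval either meets $\Sigma_t\setminus\Sigma_{t^-}$ or contains $2^j$ elements of $\Sigma_{t^-}$. Markers need not lie in~$\Sigma_t$. By~\eqref{life},
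\begin{equation}\label{markerlife}
\text{the nodes $t$ with $e\in E^j_t$, if any, form a subtree with least node $\tau(e)$.}
\end{equation}

\begin{lemma}\label{eight}
An interval with fewer than $2^{j+2}$ elements of~$\Sigma_t$ contains at most eight elements of~$E^j_t$.
\end{lemma}

\begin{proof}
By minimality, every element of $E^j_t$ lies in an interval that contains at least $2^j$ elements of~$\Sigma_t$ and no other element of~$E^j_t$. Given $e_1\prec\dots\prec e_9$ in~$E^j_t$, these intervals for $e_2,e_4,e_6,e_8$ are disjoint and lie between $e_1$ and~$e_9$.
\end{proof}

Let $e$ be a vertex. For $a\in\Sigma_{\tau(e)}$ with $a\preceq e$, the \emph{rank} $\rho_e(a)$ is the number of elements of $\Sigma_{\tau(e)}$ in the interval $(a,e]$. By~\eqref{life} and the choice of~$\prec$,
\begin{equation}\label{shrink}
\text{if $\tau(e)\le u\le t$, then every $a\in\Sigma_t$ with $a\preceq e$ lies in $\Sigma_u$.}
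\end{equation}
In particular, every such~$a$ has a rank.

A \emph{block} is a subset of $\{0,\dots,2^J-1\}$ of the form $\{i2^h,\dots,(i+1)2^h-1\}$ with integers $i,h\ge0$. A \emph{group} is a triple $\gamma=(j,e,Q)$, where $0\le j\le J$, $e$ is a vertex and $Q$ is a block. Its \emph{members} are the vertices~$a$ with $\rho_e(a)\in Q$. It is \emph{active} at~$t$ if
\[
e\in E^j_t\qquad\text{and}\qquad|\{a\in\Sigma_t: a\preceq e,\ \rho_e(a)\le\max Q\}|<2^{j+2}.
\]
By \eqref{markerlife} and~\eqref{shrink}, the nodes at which $\gamma$ is active are consecutive on every path starting at the root. We say that $\gamma$ \emph{opens} at~$u$ if it is active at~$u$ but at no smaller node.

\begin{lemma}\label{fewgroups}
Every $a\in\Sigma_t$ is a member of at most $8(J+1)^2$ groups active at~$t$.
\end{lemma}

\begin{proof}
If $(j,e,Q)$ is such a group, then $[a,e]$ contains fewer than $2^{j+2}$ elements of~$\Sigma_t$. For fixed~$j$, Lemma~\ref{eight}, applied to the largest of these intervals, leaves at most eight choices for~$e$. Finally, $\rho_e(a)$ lies in $J+1$ blocks.
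\end{proof}

\begin{lemma}\label{carving}
Let $\gamma$ open at~$u$. We can assign to every member $a\in\Sigma_u$ of~$\gamma$ a vertex $c_{\gamma,u}(a)$ at distance at most $J\Delta$ from~$a$ in $G[A_u]$, so that $c_{\gamma,u}$ takes at most $J+1$ values on every set whose pairwise distances in $G[A_u]$ are at most~$\Delta$.
\end{lemma}

\begin{proof}
We measure distances in $G[A_u]$ and proceed in rounds. At the start of a round, all members in~$\Sigma_u$ that have no value yet are \emph{available}. While there is an available vertex~$z$, let $n_i$ be the number of available vertices within distance $i\Delta$ of~$z$. As $1\le n_i\le2^J$, there is an $i<J$ with $n_{i+1}\le2n_i$. Give the value~$z$ to the available vertices within distance $i\Delta$, and make all those within distance $(i+1)\Delta$ unavailable.

Every round treats at least half of the remaining members, so $J+1$ rounds suffice. Members that receive different values in the same round have distance greater than~$\Delta$.
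\end{proof}

In the situation of Lemma~\ref{carving}, fix a shortest path $M_{\gamma,u}(a)$ in $G[A_u]$ from~$a$ to $c_{\gamma,u}(a)$. Add it to all parts $A_t$ such that $t\ge u$, $\gamma$~is active at~$t$ and $a\in\Sigma_t$. These nodes form a subtree containing~$u$. Doing this for all $\gamma$, $u$ and~$a$, we obtain an anchored extension $(T,\A')$ of $(T,\V)$, by Lemma~\ref{add}.

Now every vertex~$v$ selects one of these paths. Let $t:=\tau(v)$ and $v_i:=o(v,ip)$ for $0\le i\le2J$. These vertices lie in~$\Sigma_t$, and $v=v_0\succeq v_1\succeq\dots\succeq v_{2J}$. Each of the nested intervals
\[
I_h(v):=[v_{J+h},v_{J-h}]\qquad(0\le h\le J)
\]
contains between $1$ and $2^J$ elements of~$\Sigma_t$. So there is an $h<J$ for which this number at most doubles from $I_h(v)$ to $I_{h+1}(v)$. We may thus fix $h=h(v)<J$ and $j=j(v)\le J$ with
\begin{equation}\label{stable}
|\Sigma_t\cap I_h(v)|\ge2^j\qquad\text{and}\qquad|\Sigma_t\cap I_{h+1}(v)|<2^{j+2}.
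\end{equation}
Put $a(v):=v_{J+h}$ and choose a marker $e=e(v)\in E^j_t\cap I_h(v)$. Let $Q(v)$ be the largest block containing $\rho_e(a(v))$ for which $\gamma(v):=(j,e,Q(v))$ is active at~$t$; by~\eqref{stable}, the block of size one qualifies. Let $u(v)\le t$ be the node at which $\gamma(v)$ opens. By~\eqref{shrink} we have $a(v)\in\Sigma_{u(v)}$, so we can define
\[
z(v):=c_{\gamma(v),u(v)}(a(v)),\qquad N_v:=L(v,a(v))\cup M_{\gamma(v),u(v)}(a(v)).
\]
The set $N_v$ is connected, contains $v$ and $z(v)$, and lies in $A'_{\tau(v)}$.

Finally, for $t\in T$ and $x\in V(G)$, let
\[
U_t:=A'_t\cup\bigcup_{v\in\Sigma_t}N_v\qquad\text{and}\qquad c(x):=z(o(x,2r)).
\]
By~\eqref{life} and Lemma~\ref{add}, $(T,\U)$ is an anchored extension of $(T,\V)$. The purpose of~\eqref{stable} is to make nearby vertices select few different groups.

\begin{lemma}\label{fewcentres}
The map $c$ takes at most $8J(J+1)^2(2J+1)$ values on every ball $B(y,2r)$.
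\end{lemma}

\begin{proof}
We have to count the values of~$z$ on $Y:=\{o(x,2r): x\in B(y,2r)\}$. If $v=o(x,2r)$ with $x\in B(y,2r)$, then $B(x,2r)$ contains~$y$ and lies in $G_{\tau(v)}$. So $\tau(v)\le\tau(y)$, and $v$ has distance at most $4r$ from~$y$ in $G_{\tau(v)}$. Hence the nodes $\tau(v)$ with $v\in Y$ lie on one path starting at the root, and
\begin{equation}\label{near}
\text{any $v,w\in Y$ have distance at most $p$ in $G_u$ whenever $u\le\tau(v),\tau(w)$.}
\end{equation}

Fix one of the $J(J+1)$ pairs $(h,j)$ and consider only those $w\in Y$ with $h(w)=h$ and $j(w)=j$. Let $v$ be the least of them, $t:=\tau(v)$ and $I:=I_{h+1}(v)$. As $v$ and~$w$ have distance at most~$p$, we have $v_{i+1}\preceq w_i$ and $w_{i+1}\preceq v_i$ for $0\le i<2J$. Therefore $I_h(w)\sub I$. In particular $e(w)\preceq v$, so $\tau(e(w))\le t\le\tau(w)$, and \eqref{markerlife} gives $e(w)\in E^j_t\cap I$. By~\eqref{stable} and Lemma~\ref{eight}, there are at most eight possibilities for $e(w)$.

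Restrict further to those~$w$ with $e(w)=e$, for a fixed~$e$, and let $q$ be the largest of their ranks $\rho_e(a(w))$. For each such~$w$, every $a\in\Sigma_{\tau(w)}$ with $a\preceq e$ and $\rho_e(a)\le q$ lies in~$I$, and by~\eqref{shrink} in~$\Sigma_t$. By~\eqref{stable}, all groups $(j,e,Q)$ with $\max Q\le q$ are therefore active at $\tau(w)$. Unless $Q(w)=\{0,\dots,2^J-1\}$, it is one half of a block~$Q'$, and its maximality gives $\max Q'>q$. As $Q'$ also contains $\rho_e(a(w))\le q$, it contains~$q$. This leaves at most $2J+1$ possibilities for $Q(w)$.

Finally, fix $\gamma(w)=\gamma$. Since the nodes $\tau(w)$ lie on one path starting at the root, $u(w)$ is the same node~$u$ for all these~$w$. By~\eqref{near} and Lemma~\ref{close}, the vertices $a(w)$ have pairwise distance at most~$\Delta$ in $G[A_u]$. So $z(w)$ takes at most $J+1$ values, by Lemma~\ref{carving}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{centres}]
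We have $J=O(\log K)$, $R=O(r\log K)$, $s=O(\log^3K)$ and $\Delta=O(r\log^4K)$. Lemma~\ref{fewcentres} gives~(iii). For~(ii), let $v:=o(x,2r)$ and $P_x:=L(x,v)\cup N_v$. This set has $O(r\log^5K)$ vertices. If $x\in V_t$, then $L(x,v)\sub A_t$ and $v\in\Sigma_t$, so $P_x\sub U_t$. For~(i), Lemmas \ref{shortcut} and~\ref{fewgroups} yield
\begin{align*}
|U_t|&\le24KR+K(R+1)\big((R+1)+8(J+1)^2(J\Delta+1)+(R+J\Delta+1)\big)\\
&=O(r^2K\log^8K).\qedhere
\end{align*}
\end{proof}

\section{Bounding the size of the parts}\label{bound}

Passing to the centres makes the parts cheaper to connect by a factor of almost~$r$, and returning to~$G$ costs a factor of little more than~$r$. This leads to the following recursion.

\begin{lemma}\label{recursion}
For $K$, $r$ and $\beta$ as in Proposition~\ref{centres},
\[
f(K)\le\beta r^2K+2\beta r\,f(8\beta^2K/r).
\]
\end{lemma}

\begin{proof}
Let $(T,\V)$ be a $K$-connectable \td\ of~$G$. We may assume that every edge $xy$ has its own leaf $t_{xy}$ of~$T$ with part $\{x,y\}$, since such leaves can be added now and deleted from the extension at the end. Let $(T,\U)$, $c$ and the sets $P_x$ be given by Proposition~\ref{centres}.

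For a vertex~$z$ let $T_z:=T[\bigcup_{c(x)=z}B(x,r)]$, taken with respect to~$\V$. For $x\in V(G)$ put $\pi(x):=(c(x),S)$, where $S$ is the component of $T_{c(x)}$ containing $T[B(x,r)]$. If $x,x'\in B(y,r)$ and $c(x)=c(x')$, then $B(x,r)$ meets $B(x',r)$, so $\pi(x)=\pi(x')$. Hence $\pi$ takes at most~$\beta$ values on every ball of radius~$r$.

Let $G'$ be the connected graph on $\pi(V(G))\cup E(G)$ in which every $xy\in E(G)$ is adjacent to $\pi(x)$ and $\pi(y)$. Put each vertex $(z,S)$ into the parts $V'_t$ with $t\in S$, and each vertex $xy$ into $V'_{t_{xy}}$ only. This defines a \td\ $(T,\V')$ of~$G'$.

We claim that it is $(8\beta^2K/r)$-connectable. Let $t\in T$ and let $Y\supseteq V_t$ be connected with $|Y|\le K$. Choose a maximal set $D\sub Y$ whose pairwise distances in $G[Y]$ exceed~$r$. Then $|D|\le2K/r$: if $|D|>1$, the balls of radius $\lfloor r/2\rfloor$ in $G[Y]$ around its elements are disjoint and have more than $r/2$ vertices each. The balls $B(y,r)$ with $y\in D$ cover~$Y$, so $|\pi(Y)|\le2\beta K/r$.

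Every vertex $(z,S)\in V'_t$ equals $\pi(x)$ for some~$x$ within distance~$r$ of~$V_t$, and hence within distance $2r$ of~$D$. As $S$ is determined by $z$ and~$t$, there are at most $2\beta K/r$ such vertices. For each of them, add to~$Y$ a path in $B(x,r)$ from~$x$ to~$V_t$. The resulting set $Y'$ is connected, and $|\pi(Y')|\le4\beta^2K/r$. We can make $\pi(Y')$ connected in~$G'$ by adding $|\pi(Y')|-1$ elements of $E(G)$. If $t=t_{xy}$, we add $xy$ as well. This proves the claim.

So $(T,\V')$ has a connected extension $(T,\W')$ with parts of size at most $f(8\beta^2K/r)$. Assign to every vertex~$a$ of~$G'$ a connected set $Z_a\sub V(G)$ by $Z_{(z,S)}:=\{z\}$ and $Z_{xy}:=P_x\cup P_y$, and put
\[
W_t:=U_t\cup\bigcup_{a\in W'_t}Z_a .
\]
For every~$a$ there is a node~$t$ with $a\in W'_t$ and $Z_a\sub U_t$: take $t_{xy}$ if $a=xy$, and any~$t$ with $x\in V_t$ if $a=\pi(x)$. By Lemma~\ref{add}, $(T,\W)$ is an extension of $(T,\V)$, and its parts have at most the asserted size.

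It remains to check that $W_t$ is connected. If $a$ and~$a'$ are adjacent in~$G'$, then $Z_a$ meets~$Z_{a'}$. Hence $\bigcup_{a\in W'_t}Z_a$ is connected. For every $x\in V_t$ this union contains $c(x)$, which is joined to~$x$ in $P_x\sub U_t$. Finally, every component of $G[U_t]$ meets~$V_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Given $K_0\ge4$, put
\[
\beta:=C_0\log^8K_0,\qquad\eta:=\sqrt{\log K_0\log\log K_0},\qquad r:=\lceil8\beta^22^\eta\rceil .
\]
We show by induction on~$i$ that $f(K)\le(17\beta^3)^ir^2K$ whenever $1\le K\le\min\{K_0,2^{i\eta}\}$. For $K<r$, and in particular for $i=0$, this follows from Lemma~\ref{cubic}. Otherwise $1\le8\beta^2K/r\le2^{-\eta}K$, and Lemma~\ref{recursion} gives
\[
f(K)\le\beta r^2K+16\beta^3(17\beta^3)^{i-1}r^2K\le(17\beta^3)^ir^2K .
\]
Taking $i=\lceil(\log K_0)/\eta\rceil$, we obtain $\log(f(K_0)/K_0)=O(i\log\log K_0+\eta)=O(\eta)$.
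\end{proof}

\section{Brambles}\label{brambles}

To apply Theorem~\ref{extension}, we need a \td\ whose parts can be connected cheaply one at a time. We find it by the balanced separator method of Robertson and Seymour~\cite{RS}. Chakraborty et al.~\cite{CDFMOT} use this method with connected separators to compute a decomposition of weak connected width at most $4\wctw(G)+4$. Here the separators come from brambles.

\begin{lemma}\label{three}
Every graph~$G$ has a $3\cbn(G)$-connectable \td.
\end{lemma}

\begin{proof}
Let $b:=\cbn(G)$. Let $H$ and $Y$ be connected vertex sets such that $H\cup Y$ is connected, $N(H)\sub Y$ and $|Y|\le2b$. We show by induction on $|H|$ that $G[H\cup N(H)]$ has a \td\ in which some part contains $N(H)$ and every part lies in a connected set of at most $3b$ vertices of~$G$. The lemma is the case that $H=V(G)$ and $Y$ is a single vertex.

Choose $v\in H$ such that $Y':=Y\cup\{v\}$ is connected. The connected sets containing more than half of~$Y'$ form a bramble, so some connected set~$X$ with $|X|\le b$ meets them all. In particular $X$ meets~$Y'$, and so $X\cup Y'$ is connected and has at most $3b$ vertices. It contains
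\[
V_0:=N(H)\cup\{v\}\cup(X\cap H).
\]

Let $H'$ be the vertex set of a component of $G[H\setminus V_0]$, and let $D$ be that of the component of $G-X$ containing~$H'$. By the choice of~$X$, we have $|Y'\cap D|\le b$. So $Y'':=X\cup(Y'\cap D)$ has at most $2b$ vertices. It is connected, because a path in~$Y'$ from~$D$ to~$X$ stays in~$D$ until it meets~$X$. Moreover, $\emptyset\ne N(H')\sub V_0\cap(X\cup D)\sub Y''$. The induction hypothesis thus applies to $H'$ and~$Y''$. Take a new node with part~$V_0$ and join it, for every~$H'$, to a node whose part contains $N(H')$ in the decomposition obtained for~$H'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{extension} with $K=3b$ to the \td\ given by Lemma~\ref{three}.
\end{proof}

\section{A counterexample for linear duality}\label{duality}

In this section we prove Theorem~\ref{lower}. As in the lower bounds for universal Steiner trees in~\cite{BCK}, we start from a graph of large girth. In such a graph the neighbourhood of a vertex is cheap to connect with that vertex and expensive to connect without it.

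Let $g\ge4$ be even and let $n=qg\ge g^{3g+5}$, where $q$ is an integer. We first construct a bipartite graph~$H$ with classes $A$ and~$B$. Start with $n$ vertices in~$A$, and add $gn$ vertices to~$B$ one at a time. Join each new vertex to $g$ vertices of~$A$ that currently have degree less than $2g^2$ and pairwise distance greater than~$g$. This is possible, because at least $n/2$ vertices of~$A$ have such a degree, while a ball of radius~$g$ has at most $(2g^2)^{g+1}<n/(2g)$ vertices. At the end, delete all isolated vertices from~$A$. Every cycle of~$H$ has length greater than $g+2$, so the neighbours of any $x\in B$ have pairwise distance greater than~$g$ in $H-x$.

Let $T_0$ be the rooted tree in which all leaves have depth~$q$ and every other node has one child for each $2$-element subset of~$B$. For every $\sigma\in T_0$ take a separate copy $H_\sigma$ of~$H$, with classes $A_\sigma$ and~$B_\sigma$. Put $S_\sigma:=\emptyset$ if $\sigma$ is the root, and
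\[
S_{\sigma'}:=S_\sigma\cup N(x)\cup N(y)
\]
if $\sigma'$ is the child of~$\sigma$ corresponding to $\{x,y\}\sub B_\sigma$. Let $D_\sigma:=S_\sigma\cup A_\sigma$. We obtain~$G$ from the union of the graphs $H_\sigma$ by joining any two vertices that lie in a common set $D_\sigma$ by $gn$ new internally disjoint paths of length~$g$, which we call \emph{threads}. We claim that
\begin{equation}\label{gap}
\wctw(G)+1\le7n\qquad\text{and}\qquad\ctw(G)+1\ge gn/2 .
\end{equation}

For the first inequality, take the parts $D_\sigma$ on~$T_0$, and attach a leaf for every thread and for every set $N(x)\cup\{x\}$ with $x\in B_\sigma$. This is a \td\ of~$G$, and the new leaves have connected parts of size $g+1$. The graph $H$ has at most $n/g$ components. So $A_\sigma$ can be connected using at most $n$ vertices of $B_\sigma$ and at most $n/g$ threads, which makes at most $3n$ vertices in all. The set $S_\sigma$ is a union of at most $2q$ sets $N(x)$. Each of them is joined to $A_\sigma$ by $x$ and one thread, at a total cost of $2g$ vertices. Hence $D_\sigma$ lies in a connected set of size at most $3n+4qg=7n$.

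For the second inequality, suppose that $(T,\V)$ is a connected \td\ of~$G$ whose parts have fewer than $gn/2$ vertices. Two vertices of $D_\sigma$ cannot be separated by fewer than $gn$ other vertices, so they share a part. By the Helly property of subtrees, every $D_\sigma$ is contained in a part.

Let $C_\sigma$ consist of the sets $A_{\sigma'}$ with $\sigma'\ge\sigma$ and all threads with both ends in their union. This set is connected. We show that every non-leaf $\sigma$ has a child~$\sigma'$, corresponding to some pair $\{x,y\}\sub B_\sigma$, such that $T[C_{\sigma'}]$ is disjoint from $T[\{x\}]$ or from $T[\{y\}]$. Suppose not. Order $B_\sigma$ linearly, and for $x\in B_\sigma$ let $Z_x$ consist of~$x$ and the sets $C_{\sigma'}$ for the pairs $\{x,y\}$ with $x<y$. Then the graphs $T[Z_x]$ are pairwise intersecting subtrees of~$T$. So some part meets all the $gn$ disjoint sets~$Z_x$, which is impossible.

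Starting at the root, we thus find a path $\sigma_0\dots\sigma_q$ in~$T_0$ and vertices $x_i\in B_{\sigma_i}$, for $0\le i<q$, such that $N(x_i)\sub S_{\sigma_{i+1}}$ and no part containing $x_i$ meets $C_{\sigma_{i+1}}$. Let $V_t$ be a part containing $D_{\sigma_q}$. As $A_{\sigma_q}\sub C_{\sigma_{i+1}}$, it contains none of the~$x_i$. But it contains all the $qg=n$ vertices of $\bigcup_iN(x_i)$. A path in $G[V_t]$ between two of these either contains a thread or lies in some $H_{\sigma_i}-x_i$, so it has length at least~$g$. The balls of radius $g/2-1$ around them in $G[V_t]$ are therefore disjoint. Since $V_t$ is connected, each of these balls has at least $g/2$ vertices. So $|V_t|\ge gn/2$, a contradiction. This proves~\eqref{gap}.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $g$ be the largest even integer with $7g^{3g+5}\le b$, and let $n$ be the largest multiple of~$g$ with $7n\le b$. Then $g=\Omega(\log b/\log\log b)$ and $n=\Omega(b)$, and the assertion follows from~\eqref{gap}.
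\end{proof}

\section{Concluding remarks and open problems}\label{remarks}

By Lemma~\ref{three}, every graph satisfies
\[
\cbn(G)\le\wctw(G)+1\le3\cbn(G).
\]
So the duality between brambles and weak connected tree-width proposed in \cite[Problem~1]{HW} holds up to a factor of three. We do not know whether it holds exactly.

For connected tree-width, let $\alpha(b)$ be the largest value of $\ctw(G)/b$ over all graphs with $\cbn(G)\le b$. Theorems \ref{main} and~\ref{lower} show that
\[
\Omega\Big(\frac{\log b}{\log\log b}\Big)\le\alpha(b)\le2^{O(\sqrt{\log b\log\log b})} .
\]
This settles the exponent of~$b$ in the optimal bound and rules out a linear one, but it does not determine the order of $\alpha(b)$. Our proof loses a polylogarithmic factor in every application of Lemma~\ref{recursion}, and we have no example in which such losses multiply.

\begin{question}
Is $\alpha(b)$ bounded by a polynomial in $\log b$?
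\end{question}

Theorem~\ref{HWthm} implies that $\ctw(G)\le2\tw(G)\cbn(G)$. This is better than Theorem~\ref{main} when the tree-width is very small compared with $\cbn(G)$, which suggests a common strengthening.

\begin{question}
Does every graph~$G$ of tree-width~$k$ satisfy $\ctw(G)\le k^{o(1)}\cbn(G)$?
\end{question}

\end{document}
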